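# The Calabi flow on Riemann surfaces: optimal initial data, smoothing and nonuniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chruściel and Chen proved that the Calabi flow on a closed Riemann surface, started from a smooth metric, exists for all time and converges to constant curvature. We find the exact class of initial potentials for which this holds. A smooth flow emanates from a subharmonic potential if and only if that potential has finite Dirichlet energy. Among flows attaining their initial value in energy, we prove uniqueness for a dense $G_\delta$ set of data containing the Mabuchi completion. In particular, the weak Calabi flow is smooth for all positive times. If only weak convergence of the area measures is required, every probability measure is the initial value of a dense set of smooth flows.

## 1. Introduction

Let $M$ be a closed connected Riemann surface with Euler characteristic $\kappa$. Let $\omega$ be the area form of a conformal metric of constant curvature and area 1. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and
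$$\omega_\varphi=\omega+dd^c\varphi=\rho_\varphi\,\omega,\qquad \mathcal H=\{\varphi\in C^\infty(M):\rho_\varphi>0\}.$$
Define $S_\varphi$ by $S_\varphi\,\omega_\varphi=\kappa\omega-dd^c\log\rho_\varphi$. It is the Gauss curvature divided by $2\pi$. Up to constant rescalings, the Calabi flow of [C1] is
$$\partial_t\varphi_t=S_{\varphi_t}-\kappa. \tag{1.1}$$
A *solution* is a smooth family $\varphi_t\in\mathcal H$, $0<t<\infty$, satisfying (1.1). By the theorem for smooth data, any smooth flow on $(0,T)$ extends to a solution.

Let $\mathrm{SH}$ be the set of $\omega$-subharmonic functions, and put
$$\mathcal E^1=\mathrm{SH}\cap W^{1,2},\qquad \mathcal E^2=\Big\{\varphi\in\mathcal E^1:\int\varphi^2\omega_\varphi<\infty\Big\}.$$
The measures $\omega_\varphi$ with $\varphi\in \mathrm{SH}$ are all the probability measures on $M$. Those with $\varphi\in\mathcal E^1$ are the ones of finite logarithmic energy.

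### Previous results

* For smooth data, global existence and exponential convergence are due to Chruściel [Chr]. Chen [C1] and Struwe [Str] gave new proofs.
* He and Zeng [HZ] proved short-time existence and smoothing, in any dimension, for $L^\infty$ metrics that are $L^\infty$-close to a smooth metric. This includes continuous metrics. Chen conjectured that every $C^{1,1}$ potential is smoothed instantly [HZ, Conjecture 1.2].
* Streets [S1, S2] and Berman–Darvas–Lu [BDL] constructed a *weak Calabi flow* on the Mabuchi completion $\mathcal E^2$. It has finite entropy for $t>0$, and the introduction of [BDL] speculates that it is smooth for $t>0$. Huang [Hu] proved this for torus-invariant data of finite K-energy on $\mathbb C^2/(\mathbb Z^2+i\mathbb Z^2)$.
* The recent preprint [O] constructs a finite-time singularity from smooth data on $\mathbb{CP}^{10}$. So global smoothness cannot be expected in all dimensions.

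### New results

An *energy solution* from $\varphi_0$ is a solution with $\varphi_t\to\varphi_0$ in $W^{1,2}$ as $t\to0$.

**Theorem A (optimal existence).**

1. *Let $\varphi_0\in\mathrm{SH}$. A solution with $\varphi_t\to\varphi_0$ in $L^1$ exists if and only if $\varphi_0\in\mathcal E^1$. In that case there is an energy solution from $\varphi_0$. As $t\to\infty$, its metrics converge smoothly and exponentially fast to a metric of constant curvature.*
2. *For every solution, as $t\to0$, either $\int\varphi_t\,\omega\to+\infty$, or $\varphi_t$ converges weakly in $W^{1,2}$ to an element of $\mathcal E^1$.*

**Theorem B (uniqueness and regularity).** *Let $\mathcal U\subset\mathcal E^1$ be the set of data with exactly one energy solution.*

1. *$\mathcal E^2\subset\mathcal U$. For $\varphi_0\in\mathcal E^2$ the energy solution is the weak Calabi flow, which is therefore smooth for $t>0$.*
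2. *$\mathcal U$ is a dense $G_\delta$ subset of $\mathcal E^1$.*
3. *Suppose $\varphi^j_0\to\varphi_0\in\mathcal U$ in $W^{1,2}$. Then any energy solutions from $\varphi_0^j$ converge to the one from $\varphi_0$, both in $C^\infty_{\rm loc}(M\times(0,\infty))$ and in $C_{\rm loc}([0,\infty);W^{1,2})$.*

Part 1 confirms, in complex dimension one, the conjecture of Chen and the expectation of [BDL] quoted above. Theorem A also covers data at infinite Mabuchi distance, where the weak flow is not defined.

For example, let $G_p\le-1$ be a Green function and $0<\gamma<1$. The potential $-(-G_p)^\gamma$ defines a metric that is smooth away from $p$ and has no atom at $p$. It lies in $\mathcal E^2$ exactly when $\gamma<1/3$. By Theorem A, it is the initial value of a solution exactly when $\gamma<1/2$.

Uniqueness fails if the initial value is attained only weakly.

**Theorem C (flexibility).** *Give the set of solutions the topology of $C^\infty_{\rm loc}(M\times(0,\infty))$.*

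1. *Let $\mu$ be any probability measure on $M$. The solutions with $\omega_{\varphi_t}\rightharpoonup\mu$ as $t\to0$ are dense in the set of all solutions.*
2. *Let $\varphi_0\in\mathrm{SH}$ be continuous. The closure of the set of solutions with $\varphi_t\to\varphi_0$ in $L^1$ contains the flow from every $\alpha_0\in\mathcal H$ with $\alpha_0<\varphi_0$.*

Thus smooth Calabi flows emanate from a Dirac mass, and nonstationary ones emanate weakly from the constant curvature metric. By contrast, Topping and Yin [TY] proved that a nonatomic measure, attained weakly, determines a unique Ricci flow.

We do not know whether $\mathcal U=\mathcal E^1$. The theorem for smooth data is used as an input and is not reproved.

### Method

We truncate the squared Mabuchi distance on one side, so that it is finite on $\mathcal E^1$. The truncation still satisfies a version of the evolution variational inequality of Streets [S2] and He [He]. This gives an entropy bound at every positive time, and Theorems A and B follow.

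For Theorem C we add to a potential many deep wells of tiny area. Each well pulls the potential down for a time equal to its energy. By choosing the positions and energies, we make the flow perform any prescribed downward jump in arbitrarily short time.

## 2. Notation and quoted results

Write $\bar f=\int f\omega$, $\langle f,g\rangle=\frac1{4\pi}\int\nabla f\cdot\nabla g\,\omega=-\int f\,dd^cg$, and $\|f\|^2=\langle f,f\rangle$. Write $x_\pm=\max(\pm x,0)$. Set
$$E(\varphi)=\bar\varphi-\tfrac12\|\varphi\|^2,\qquad H(\varphi)=\int\rho_\varphi\log\rho_\varphi\,\omega,$$
$$\mathcal K(\varphi)=H(\varphi)-\tfrac\kappa2\|\varphi\|^2,\qquad \mathrm{Ca}(\varphi)=\int(S_\varphi-\kappa)^2\omega_\varphi .$$
The functional $E$ is concave with differential $\omega_\varphi$. The K-energy $\mathcal K$ has differential $-(S_\varphi-\kappa)\omega_\varphi$. Along a solution, $E$ is constant, $\frac d{dt}\mathcal K=-\mathrm{Ca}$, and $\mathrm{Ca}$ is nonincreasing [C1, §3].

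Let $G(p,x)=G_p(x)$ be the symmetric Green function, with $\omega+dd^cG_p=\delta_p$. We choose the additive constant so that $G\le-1$. The mean $\bar G$ of $G_p$ is independent of $p$. In a coordinate $z$ centred at $p$, the function $G_p-\log|z|^2$ is smooth. We have
$$f(p)-\bar f=\int G_p\,dd^cf,\qquad \sup_p\int e^{-\theta G_p}\omega<\infty\quad(0<\theta<1). \tag{2.1}$$
In particular $\sup\varphi\le\bar\varphi+C$ on $\mathrm{SH}$. We often use the inequalities $\rho\log\rho\ge-1$ and
$$\rho y\le\rho\log\rho+e^y. \tag{2.2}$$
We also use Hartogs' lemma. If $u_j\to u$ in $L^1$ within $\mathrm{SH}$, then $\limsup u_j\le u$ pointwise, and $\sup(u_j-\psi)\to\sup(u-\psi)$ for continuous $\psi$.

Let $P(f,g)$ be the largest element of $\mathrm{SH}$ below $\min(f,g)$. For continuous $\varphi,\psi\in\mathrm{SH}$, define
$$\tau_{\varphi,\psi}(x)=\max\{\lambda:P(\varphi,\psi-\lambda)(x)=\varphi(x)\}.$$
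Then $\min(\psi-\varphi)\le\tau_{\varphi,\psi}\le\psi-\varphi$. The map $\psi\mapsto\tau_{\varphi,\psi}$ is monotone and commutes with adding constants. Hence it is 1-Lipschitz in the uniform norm.

We use the following published results.

**(F1)** [Chr, C1, Str]. Every $\varphi_0\in\mathcal H$ has a unique smooth flow on $[0,\infty)$. Its metrics converge smoothly and exponentially fast to a metric of constant curvature.

**(F2)** [D1, D2]. For $p=1,2$, let $d_p$ be the path-length metric on $\mathcal H$ defined by the norms $(\int|f|^p\omega_\varphi)^{1/p}$. Its completion is $\mathcal E^p$. Every element of $\mathcal E^p$ is the $d_p$-limit of a sequence in $\mathcal H$ decreasing to it. The metric $d_1\le d_2$ induces the $W^{1,2}$ topology, and $d_1(\varphi,\psi)$ is comparable to $\int|\varphi-\psi|(\omega_\varphi+\omega_\psi)$.

Since $\int\varphi\,\omega_\varphi=\bar\varphi-\|\varphi\|^2$ and $\sup\varphi\le\bar\varphi+C$, this gives
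$$|\bar\varphi|+\|\varphi\|^2\le C\,d_1(\varphi,0)\le C'(1+|\bar\varphi|+\|\varphi\|^2). \tag{2.3}$$

**(F3)** [C2, D1, D2]. For $\varphi,\psi\in\mathcal H$, the function $\tau_{\varphi,\psi}$ is the initial velocity of Chen's weak geodesic from $\varphi$ to $\psi$. Moreover $d_p(\varphi,\psi)^p=\int|\tau_{\varphi,\psi}|^p\omega_\varphi$.

**(F4)** [DR, D2]. For smooth $f,g$, the envelope $P=P(f,g)$ has bounded Laplacian, and
$$\omega_P=1_{\{P=f\}}\,\omega_f+1_{\{P=g<f\}}\,\omega_g .$$
The same holds with $\omega$ replaced by a positive multiple.

**(F5)** [C3, BB]. For $\varphi,\psi\in\mathcal H$,
$$\mathcal K(\psi)-\mathcal K(\varphi)\ge-\int\tau_{\varphi,\psi}\,(S_\varphi-\kappa)\,\omega_\varphi .$$

**(F6)** [S1, S2, BDL]. The weak Calabi flow is a semigroup $\mathsf S_t$ of 1-Lipschitz maps of $(\mathcal E^2,d_2)$. On $\mathcal H$ it agrees with the smooth flow.

## 3. A truncated distance

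For $c\ge0$ let $F_c(x)=\int_0^x\min(y,c)\,dy\ge0$. For $\varphi,\psi\in\mathcal H$ put
$$\tau=\tau_{\varphi,\psi},\qquad \sigma=-\tau_{\psi,\varphi}\ge\psi-\varphi,\qquad D_c(\varphi,\psi)=\int F_c(\tau)\,\omega_\varphi .$$
Thus $D_0=\frac12\int\tau_-^2\,\omega_\varphi$. From (F3) and the inequality $|x|\le F_1(x)+\sqrt{2F_1(x)}$ we get
$$D_c\uparrow\tfrac12d_2^2\quad(c\to\infty),\qquad d_1\le D_1+\sqrt{2D_1}. \tag{3.1}$$

**Lemma 3.1.** *For $\varphi,\psi\in\mathcal H$ and $\lambda\in\mathbb R$,*
$$E(\varphi)-E(P(\varphi,\psi-\lambda))=\int(\lambda-\tau)_+\,\omega_\varphi,\qquad E(\psi)-E(\varphi)=\int\tau\,\omega_\varphi. \tag{3.2}$$
*Along smooth paths in $\mathcal H$, the function $D_c(\varphi_t,\psi_t)$ is locally Lipschitz, and for almost every $t$,*
$$\frac d{dt}D_c(\varphi_t,\psi_t)=-\int\min(\tau,c)\,\dot\varphi\,\omega_\varphi+\int\min(\sigma,c)\,\dot\psi\,\omega_\psi. \tag{3.3}$$
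*If $R\ge0$ and $\varphi,\varphi'\le\psi+R$, then*
$$|D_c(\varphi,\psi)-D_c(\varphi',\psi)|\le(R+c)\,d_1(\varphi,\varphi'). \tag{3.4}$$

*Proof.* We differentiate the energy of an envelope, as in Berman–Boucksom [BBo]. Put $P_\lambda=P(\varphi,\psi-\lambda)$. By definition, $\{P_\lambda=\varphi\}=\{\tau\ge\lambda\}$ and $\{P_\lambda=\psi-\lambda\}=\{\sigma\le\lambda\}$. For all but countably many $\lambda$, the set $\{\psi-\varphi=\lambda\}$ is null. For these $\lambda$, (F4) reads
$$\omega_{P_\lambda}=1_{\{\tau\ge\lambda\}}\omega_\varphi+1_{\{\sigma\le\lambda\}}\omega_\psi .$$
Concavity of $E$ then gives, for any $\varphi',\psi'\in\mathcal H$,
$$E(P(\varphi',\psi'-\lambda))-E(P_\lambda)\le\int_{\{\tau\ge\lambda\}}(\varphi'-\varphi)\,\omega_\varphi+\int_{\{\sigma\le\lambda\}}(\psi'-\psi)\,\omega_\psi. \tag{3.5}$$
Also, $E\circ P$ is monotone and commutes with constants, so it is Lipschitz in the uniform norm.

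If a smooth function touches a Lipschitz function from above at a point where the latter is differentiable, their derivatives agree there. Applying this to (3.5) gives
$$\partial_\lambda E(P_\lambda)=-\omega_\psi(\sigma\le\lambda)=-\omega_\varphi(\tau<\lambda)\quad\text{for a.e. }\lambda.$$
Since $P_\lambda=\varphi$ for $\lambda\ll0$, the first identity in (3.2) follows. Taking $\lambda\gg0$ gives the second.

Now $F_c(x)=\frac12(c-x)_+^2+cx-\frac12c^2$. If $\varphi\le\psi+R$, then $\tau,\sigma\ge-R$, and so
$$D_c(\varphi,\psi)=\int_{-R}^c\big(E(\varphi)-E(P_\lambda)\big)\,d\lambda+c\big(E(\psi)-E(\varphi)\big)-\tfrac12c^2. \tag{3.6}$$
Integrating (3.5) over $\lambda\in(-R,c)$ and using the same touching argument gives (3.3).

Finally, fix $\psi$ and $R$, and regard the right side of (3.6) as a function of an arbitrary $\varphi\in\mathcal H$. Its derivative along a path is $\int k\,\dot\varphi\,\omega_\varphi$, where $k=|\{\lambda\in(-R,c):\tau<\lambda\}|-c$ takes values in $[-c,R]$. This function is therefore $(R+c)$-Lipschitz for $d_1$, which proves (3.4). ∎

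By (3.4) and Hartogs' lemma, $D_c(\cdot,\psi)$ extends continuously to $\mathcal E^1$, and (3.4) remains true there. By (F2), $D_c(\varphi,\psi)\le\frac12d_2(\varphi,\psi)^2$ for $\varphi\in\mathcal E^2$.

Given $\varphi,\psi\in\mathcal H$ and $c\ge0$, we use the notation
$$P=P(\varphi,\psi-c),\qquad h=\varphi-P\ge0,\qquad\Omega=\{h>0\},\qquad H_\Omega=\int_\Omega\rho_\varphi\log\rho_\varphi\,\omega\ge-1 .$$
By (F4), with $\Omega'=\Omega\cap\{P=\psi-c\}$,
$$dd^ch=1_\Omega\,\omega_\varphi-1_{\Omega'}\,\omega_\psi. \tag{3.7}$$

**Lemma 3.2.** *We have $\|P\|^2\le\|\varphi\|^2+\|\psi\|^2$ and*
$$-\int\min(\tau,c)(S_\varphi-\kappa)\,\omega_\varphi\le-H_\Omega+H(\psi)+1+|\kappa|\big(\|\varphi\|^2+\|\psi\|^2\big). \tag{3.8}$$

*Proof.* Let $f=\min(\varphi,\psi-c)$. Since $\omega_P$ is carried by $\{P=f\}$,
$$\langle P,P-f\rangle=\int(f-P)\,dd^cP=-\int(f-P)\,\omega\le0 .$$
Hence $\|P\|^2\le\|f\|^2\le\|\varphi\|^2+\|\psi\|^2$.

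For $\lambda>0$ we have $P(\varphi,P-\lambda)<\varphi$. For $\lambda\le0$ we have $P(\varphi,P-\lambda)=P(\varphi,\psi-c-\lambda)$. Thus $\tau_{\varphi,P}=\min(\tau,c)-c$.

The heat regularizations of $P$ lie in $\mathcal H$ and converge to $P$ uniformly and in $W^{1,2}$. Their densities are uniformly bounded and converge in $L^1$. So (F5) passes to the limit. Since $\int(S_\varphi-\kappa)\omega_\varphi=0$, it bounds the left side of (3.8) by $\mathcal K(P)-\mathcal K(\varphi)$. Finally, (F4) gives
$$H(P)-H(\varphi)=-H_\Omega+\int_{\Omega'}\rho_\psi\log\rho_\psi\,\omega\le-H_\Omega+H(\psi)+1. \qquad∎$$

## 4. A priori estimates

**Proposition 4.1.** *Let $\varphi_t$ be an energy solution with $d_1(\varphi_0,0)\le\Lambda$. The following hold for $0<t\le1$, where $C$ depends only on $M,\Lambda$ and $C_\psi$ depends only on $M,\Lambda,\psi$.*

(a) *$d_1(\varphi_t,0)\le C$.*

(b) *$D_c(\varphi_t,\psi)\le D_c(\varphi_0,\psi)+C_\psi t$ for all $\psi\in\mathcal H$ and $c\ge0$.*

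(c) *If $\chi\in\mathcal H$ and $d_1(\chi,\varphi_0)\le t/4$, then*
$$H(\varphi_t)\le C+\frac{d_2(\chi,0)^2}{t}.$$

(d) *If $\varphi_0\le\psi\in\mathcal H$, then $\int(\varphi_t-\psi)_+\,\omega\le C_\psi t^{1/4}$.*

*Proof.* (a) The function $y(t)=D_1(\varphi_t,0)$ is continuous at $0$, and $y(0)\le C$ by (3.4). By (3.3), (3.8), (2.3) and (3.1),
$$y'\le2+|\kappa|\,\|\varphi_t\|^2\le C(1+y).$$
Gronwall's inequality and (3.1) give (a).

(b) This follows from (3.3), (3.8) and (a).

(c) Take $\psi=0$ and $\varphi=\varphi_s$, where $0<s\le t$. If $\Omega=M$, then $H_\Omega=H(\varphi_s)\ge H(\varphi_t)-C$, by (a) and the monotonicity of $\mathcal K$.

Otherwise $h(q)=0$ at some point $q$. Since $P\le-c$, formulas (2.1), (3.7) and (2.2) give
$$c+\bar\varphi_s\le\bar h=-\int G_q\,dd^ch\le\int_\Omega(-G_q)\,\omega_{\varphi_s}\le2H_\Omega+2\int e^{-G_q/2}\omega .$$
In both cases $H_\Omega\ge\min(H(\varphi_t),c/2)-C$.

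Integrate (3.3) over $(0,t)$ and use (3.8). With $R\le C$ a nonnegative upper bound for $\varphi_0$ and $\chi$, we obtain
$$t\big(\min(H(\varphi_t),c/2)-C\big)\le D_c(\varphi_0,0)\le\tfrac12d_2(\chi,0)^2+(R+c)\,t/4 .$$
Thus $\min(H(\varphi_t),c/2)\le c/4+A$, where $A=C+d_2(\chi,0)^2/(2t)$ is independent of $c$. For $c=4A+4$ the right side is less than $c/2$. Hence $H(\varphi_t)\le2A+1$.

(d) By (3.4), $D_0(\varphi_0,\psi)=0$. So $D_0(\varphi_t,\psi)\le C_\psi t$ by (b). Let $h=\varphi_t-P(\varphi_t,\psi)\ge(\varphi_t-\psi)_+$. By (3.2),
$$\int h\,\omega_{\varphi_t}+\tfrac12\|h\|^2=E(\varphi_t)-E(\varphi_t-h)=\int\tau_-\,\omega_{\varphi_t}\le\sqrt{2C_\psi t}.$$
Now use $\bar h=\int h\,\omega_{\varphi_t}+\langle h,\varphi_t\rangle$ and (a). ∎

The next lemma is of a standard type (compare [C1, Str]). Its first step is the argument of Brezis and Merle [BM].

**Lemma 4.2.** *Suppose $H\le\Lambda$ and $\mathrm{Ca}\le\Lambda$ along a solution on $[t_0,t_1]$. Then $v=\log\rho_{\varphi_t}$ is bounded in $C^k(M\times[t_0+\delta,t_1])$ in terms of $M,\Lambda,k$ and $\delta>0$.*

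*Proof. Step 1: a $W^{2,2}$ bound.* Fix a time and put $f=S\rho$, so that $dd^cv=(\kappa-f)\omega$. For every measurable set $A$,
$$\int_A|f|\,\omega\le C\Big(\int_A\rho\,\omega\Big)^{1/2}.$$
The entropy bound makes $\rho$ uniformly integrable, so $f$ is uniformly integrable too. Choose $k_0=k_0(M,\Lambda)$ with $\int_{\{|f|>k_0\}}|f|\,\omega\le\frac18$. By (2.1), there is a probability measure $\mu$ such that
$$4|v(x)-\bar v|\le C+\int\big(-\tfrac12G_x\big)\,d\mu\quad\text{for all }x .$$
Jensen's inequality and (2.1) give $\int e^{4|v-\bar v|}\omega\le C$. As $\int e^v\omega=1$, we get $|\bar v|\le C$ and $\|\rho\|_{L^4}\le C$.

It follows that $f=(S\sqrt\rho)\sqrt\rho$ is bounded in $L^{8/5}$. So $v$ is bounded in $W^{2,8/5}\subset L^\infty$. Therefore $f$ is bounded in $L^2$, and $v$ is bounded in $W^{2,2}$.

*Step 2: higher derivatives.* With $\Box=dd^c/\omega$, the equation is $\dot v=e^{-v}\Box\big(e^{-v}(\kappa-\Box v)\big)$. Fix $l\ge2$, and put $n=2l+2$ and $X=1+\|v\|_{W^{n,2}}$. Then
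$$\Box^{l-1}\dot v=-e^{-2v}\Box^{l+1}v+\mathcal R .$$
Here $|\mathcal R|$ is bounded by a finite sum of terms $C\prod_{i=1}^m|\nabla^{j_i}v|$ with $1\le j_i<n$ and $\sum j_i\le n$.

The embedding $W^{1-1/m,2}\subset L^{2m}$ and interpolation between $W^{2,2}$ and $W^{n,2}$ give
$$\|\nabla^jv\|_{L^{2m}}\le CX^{(j-1-1/m)_+/(n-2)} .$$
In each product the exponents add up to less than 1. For $m=1$ this is because $j_1<n$. For $m\ge2$ it is because $\sum(j_i-1)\le n-2$. So $\|\mathcal R\|_{L^2}\le CX^\theta$ for some $\theta<1$.

Let $Y=\int(\Box^lv)^2\omega$. Elliptic regularity gives $X\le C(1+\|\Box^{l+1}v\|_{L^2})$, and interpolation gives $Y\le CX^{2(l-1)/l}$. Hence, with positive constants $c_1,c_2$,
$$Y'=2\int\Box^{l+1}v\;\Box^{l-1}\dot v\;\omega\le-c_1X^2+C\le-c_2Y^{l/(l-1)}+C .$$
Thus $Y(t)\le C\big(1+(t-t_0)^{1-l}\big)$. The equation then bounds the time derivatives. ∎

## 5. Proofs of Theorems A and B

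**Proposition 5.1.** *Let $\varphi^j$ be energy solutions with $\varphi^j_0\to\varphi_0$ in $\mathcal E^1$. Then a subsequence converges to an energy solution from $\varphi_0$, in $C^\infty_{\rm loc}(M\times(0,\infty))$ and in $C_{\rm loc}([0,\infty);W^{1,2})$.*

*Proof.* Iterating Proposition 4.1(a) bounds $\varphi^j_t$ in $W^{1,2}$ on bounded time intervals. Given $0<\delta\le1$, choose $\chi\in\mathcal H$ with $d_1(\chi,\varphi_0)<\delta/4$. Proposition 4.1(c) bounds $H(\varphi^j_\delta)$ for large $j$.

By the monotonicity of $\mathcal K$, both $H$ and $|\mathcal K|$ are then uniformly bounded on each interval $[\delta,T]$. For $t\ge2\delta$ we also have
$$\delta\,\mathrm{Ca}(\varphi^j_t)\le\mathcal K(\varphi^j_\delta)-\mathcal K(\varphi^j_{2\delta}).$$
By Lemma 4.2, a subsequence converges in $C^\infty_{\rm loc}$ to a solution.

Given $\varepsilon>0$, choose $\psi\in\mathcal H$ with $\psi\ge\varphi_0$ and $d_1(\psi,\varphi_0)<\varepsilon$. For large $j$ we have $\varphi_0^j\le\psi+1$ and $d_1(\varphi^j_0,\psi)<\varepsilon$. By (3.4) and Proposition 4.1(b),
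$$D_1(\varphi^j_t,\psi)\le2\varepsilon+C_\psi t\qquad(0\le t\le1).$$
With (3.1), this gives
$$\lim_{\delta\to0}\ \limsup_{j\to\infty}\ \sup_{t\le\delta}\,d_1(\varphi^j_t,\varphi_0)=0.$$
So the limit attains $\varphi_0$ in $W^{1,2}$, and the convergence is uniform down to $t=0$. ∎

**Lemma 5.2 (no upward jumps).** *Let $\varphi^j$ be smooth flows on $[s_j,t_j]$ with $t_j-s_j\to0$, and suppose $\varphi^j_{s_j}$ is bounded in $W^{1,2}$. If $\varphi^j_{s_j}\to u$ and $\varphi^j_{t_j}\to u'$ in $L^1$, then $u'\le u$.*

*Proof.* Take $\psi_k\in\mathcal H$ decreasing to $u$. By Hartogs' lemma, $\varphi^j_{s_j}\le\psi_k+1/k$ for large $j$. Proposition 4.1(d) gives $u'\le\psi_k+1/k$. Let $k\to\infty$. ∎

**Proof of Theorem A.** Along any solution,
$$\tfrac12\|\varphi_t\|^2=\bar\varphi_t-E(\varphi_1). \tag{5.1}$$
If $\varphi_t\to\varphi_0$ in $L^1$, then $\varphi_t$ is bounded in $W^{1,2}$ as $t\to0$. Hence $\varphi_0\in\mathcal E^1$.

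Conversely, let $\varphi_0\in\mathcal E^1$. Approximate it by elements of $\mathcal H$ and apply (F1) and Proposition 5.1. This gives an energy solution. Its convergence as $t\to\infty$ follows from (F1) applied at time 1.

For part 2, suppose $\bar\varphi_{s_j}$ is bounded above along some sequence $s_j\to0$. By (5.1), $\varphi_{s_j}$ is bounded in $W^{1,2}$. Proposition 4.1(a), started at the times $s_j$, then bounds $\varphi_t$ in $W^{1,2}$ on $(0,1]$. Let $u,u'$ be two $L^1$ limit points as $t\to0$. Interlacing the two sequences of times and applying Lemma 5.2 gives $u'\le u$ and $u\le u'$. So $\varphi_t$ converges weakly in $W^{1,2}$. ∎

**Proof of Theorem B.** Let $\varphi_t$ be an energy solution from $\varphi_0\in\mathcal E^2$. Letting $c\to\infty$ in Proposition 4.1(b) gives
$$d_2(\varphi_t,\psi)^2\le d_2(\varphi_0,\psi)^2+2C_\psi t\qquad(\psi\in\mathcal H,\ t\le 1).$$
Since $\mathcal H$ is dense in $\mathcal E^2$, it follows that $d_2(\varphi_s,\varphi_0)\to0$ as $s\to0$. By (F6), $d_2(\varphi_{t+s},\mathsf S_t\varphi_0)\le d_2(\varphi_s,\varphi_0)$. Hence $\varphi_t=\mathsf S_t\varphi_0$, which proves part 1.

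Let $X_{k,m}$ be the set of data admitting two energy solutions with $\sup_M|\varphi_{1/k}-\varphi'_{1/k}|\ge1/m$. It is closed by Proposition 5.1. By uniqueness for smooth data, $\mathcal U$ is the complement of $\bigcup_{k,m}X_{k,m}$. It contains $\mathcal H$, so it is a dense $G_\delta$. Part 3 follows from Proposition 5.1. ∎

## 6. The lifetime of a well

For $p\in M$ and $L\ge1$, define the *well*
$$w_{p,L}=\log\big(e^{G_p}+e^{-L}\big).$$
It is smooth, and $\max(G_p,-L)\le w_{p,L}<0$. With $\xi=e^{G_p+L}/(1+e^{G_p+L})$ we have
$$\nabla w_{p,L}=\xi\,\nabla G_p,\qquad \rho_{w_{p,L}}=1-\xi+\tfrac1{4\pi}\,\xi(1-\xi)\,|\nabla G_p|^2 .$$
Since $G_p-\log|z|^2$ is smooth, it follows that, uniformly in $p$,
$$0\le\rho_{w_{p,L}}\le Ce^L,\qquad\|w_{p,L}\|^2=L+O(1). \tag{6.1}$$

We now define a functional that detects energy concentrated at $p$. For $\varphi\in\mathcal H$ and $\lambda,b\in(0,1)$, put
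$$Q_\lambda(\varphi)=\sup\big\{E(f)-\lambda\bar f:\ f\text{ Lipschitz},\ f\le\varphi-\lambda G_p\big\}-E(\varphi),$$
$$\mathcal B_{p,b}(\varphi)=\frac1b\int_0^bQ_\lambda(\varphi)\,d\lambda .$$
The integrand is measurable, since $Q_\lambda+(\bar\varphi-\bar G)\lambda$ is nondecreasing in $\lambda$. The envelopes used below are those of the Hele-Shaw flow. Their relation to geodesic rays is due to Ross and Witt Nyström [RW].

**Lemma 6.1.**

(a) *$\mathcal B_{p,b}(\varphi)\le\frac b2\big(C+\|\varphi\|^2-\varphi(p)\big)$, where $C$ depends only on $M$.*

(b) *Along a smooth flow on $[0,\infty)$,*
$$\mathcal B_{p,b}(\varphi_t)\ge\mathcal B_{p,b}(\varphi_0)-(1+|\kappa|b)\,t.$$

*Proof.* (a) For admissible $f$,
$$E(f)-\lambda\bar f=(1-\lambda)\Big(\int f\omega_\varphi+\langle f,\varphi\rangle\Big)-\tfrac12\|f\|^2\le(1-\lambda)\int(\varphi-\lambda G_p)\,\omega_\varphi+\tfrac12(1-\lambda)^2\|\varphi\|^2 .$$
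Use $\int\varphi\,\omega_\varphi=\bar\varphi-\|\varphi\|^2$ and $\int G_p\,\omega_\varphi=\varphi(p)-\bar\varphi+\bar G<0$. This gives
$$Q_\lambda\le\lambda\big(-\bar G-\varphi(p)\big)+\tfrac12\lambda^2\|\varphi\|^2.$$
Integrating in $\lambda$ proves (a).

(b) In this part, constants may depend on $\varphi,b,\lambda$, but not on $L$.

*Step 1: the derivative of $\mathcal B_{p,b}$.* Consider the functions $u\in\mathrm{SH}$ with $u\le\varphi$ and $u\le\lambda G_p+O(1)$. They are exactly the functions $f+\lambda G_p$ where $f$ is $(1-\lambda)\omega$-subharmonic and $f\le\varphi-\lambda G_p$.

All such $f$ satisfy $f\le\bar\varphi+C$. So the obstacle $\varphi-\lambda G_p$ may be smoothly truncated near $p$ without changing their envelope $f_\lambda$ or its contact set. Put $\varphi^\lambda=f_\lambda+\lambda G_p$ and $A_\lambda=\{\varphi^\lambda=\varphi\}$. The sets $A_\lambda$ decrease with $\lambda$. By (F4), $f_\lambda$ is Lipschitz and
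$$(1-\lambda)\omega+dd^cf_\lambda=1_{A_\lambda}\,\omega_\varphi .$$
For $\varphi'\in\mathcal H$ and Lipschitz $f\le\varphi'-\lambda G_p$, concavity gives
$$E(f)-\lambda\bar f\le E(f_\lambda)-\lambda\bar f_\lambda+\int_{A_\lambda}(\varphi'-\varphi)\,\omega_\varphi .$$
Taking $\varphi'=\varphi$ shows that $f_\lambda$ attains the supremum defining $Q_\lambda(\varphi)$. As in Lemma 3.1, it follows that $\mathcal B_{p,b}(\varphi_t)$ is locally Lipschitz, and that almost everywhere
$$\frac d{dt}\mathcal B_{p,b}(\varphi_t)=-\frac1b\int\eta\,(S_\varphi-\kappa)\,\omega_\varphi,\qquad\eta(x)=\big|\{\lambda\in(0,b):x\notin A_\lambda\}\big| . \tag{6.2}$$

*Step 2: $\eta$ as a limit of geodesic velocities.* Let $\psi_L=b\,w_{p,L}\in\mathcal H$ and $\tau_L=\tau_{\varphi,\psi_L}$. Then $-bL-C\le\tau_L\le C$. We claim that $\tau_L/L\to-\eta$ pointwise as $L\to\infty$.

Fix $\lambda\in(0,b)$. We have $\psi_L+(b-\lambda)L\ge\lambda G_p\ge\varphi^\lambda-C$. Hence $\tau_L\ge-(b-\lambda)L-C$ on $A_\lambda$.

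Conversely, suppose $\tau_L(x)\ge-(b-\lambda)L$ along a sequence $L\to\infty$. Then $P_L=P(\varphi,\psi_L+(b-\lambda)L)$ satisfies $P_L(x)=\varphi(x)$. So a subsequence converges in $L^1$ to some $u\in\mathrm{SH}$ with $u\le\varphi$, and $u(x)=\varphi(x)$ by Hartogs' lemma.

In a coordinate disc at $p$, we have $P_L\le C$ on $|z|=1$ and $P_L\le-\lambda L+C$ on $|z|^2=e^{-L}$. The maximum principle gives $P_L\le\lambda\log|z|^2+C$ between these circles. Thus $u\le\lambda G_p+O(1)$. So $u\le\varphi^\lambda$, and $x\in A_\lambda$. These two implications prove the claim.

*Step 3.* By (6.1) and the convexity of $\rho\log\rho$, we have $H(\psi_L)\le bH(w_{p,L})\le bL+C$. So $\mathcal K(\psi_L)\le(b+|\kappa|b^2)L+C$. Apply (F5) to $\varphi$ and $\psi_L$, divide by $L$, and use dominated convergence:
$$\int\eta\,(S_\varphi-\kappa)\,\omega_\varphi\le b+|\kappa|b^2 .$$
Together with (6.2), this proves (b). ∎

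## 7. Prescribed downward jumps

**Proposition 7.1.** *Let $\alpha,\beta\in\mathcal H$ with $\beta<\alpha$ on $M$. For large integers $N$ there are smooth flows $\varphi^N$ on $[0,\infty)$ such that, as $N\to\infty$:*

(i) *$\varphi^N_0<\alpha$, and $\varphi_0^N\to\alpha$ in $L^1$;*

(ii) *$\varphi^N_{1/N}\to\beta$ in $W^{1,2}$;*

(iii) *$\limsup_N\sup_{0\le t\le1/N}\|\varphi^N_t-\alpha\|_{L^1}\le\|\alpha-\beta\|_{L^1}$.*

*Proof.* Constants may depend on $\alpha$ and $\beta$, but not on $N$.

*Step 1: a comparison path.* For $0\le s\le1$, put
$$\zeta(s)=\tfrac1k\log\big(1+(e^k-1)s\big),\qquad\psi_s=\alpha-\zeta(s)(\alpha-\beta),\qquad\nu_s=-\partial_s\psi_s\;\omega_{\psi_s}.$$
Then $\psi_0=\alpha$ and $\psi_1=\beta$. The density of $\nu_s$ is a positive constant times
$$(\alpha-\beta)\,e^{-k\zeta}\big((1-\zeta)\rho_\alpha+\zeta\rho_\beta\big).$$
Fix $k$ so large that this decreases in $s$ at every point. There is then a positive measure $\Pi$ on $M\times[0,1]$ with $\Pi(A\times[s,1])=\nu_s(A)$. It gives no mass to $M\times\{s\}$ for $s<1$.

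For each large $N$, choose at most $CN$ pairs $(p_i,\ell_i)\in M\times[1/N,1]$ such that
$$\frac1N\sum_i\delta_{(p_i,\ell_i)}\rightharpoonup\Pi,\qquad\operatorname{dist}(p_i,p_j)\ge4r\quad(i\ne j),\qquad r=c_0N^{-1/2}.$$
To do this, cover all but a small part of the area by finitely many small disjoint closed discs $B$. If $c_0$ is small in terms of $\max(\nu_0/\omega)$, each $B$ contains $\lfloor N\nu_0(B)\rfloor$ points that are $4r$-separated. Give these points labels $\ell_i$ asymptotically distributed according to $\Pi(B\times\cdot)$. Then take a diagonal sequence over finer covers.

In particular,
$$\frac1N\sum_i\ell_i\to\int_0^1\nu_s(M)\,ds=E(\alpha)-E(\beta). \tag{7.1}$$

*Step 2: the initial data.* Put $a=N^{-5}$ and $b=N^{-4}$. Define $L_i$ by $\frac12a^2L_i=\ell_i/N$, and set
$$w_i=w_{p_i,L_i},\qquad\varphi_0^N=\alpha+a\sum_iw_i .$$
Since $dd^cw_i\ge-\omega$ and $G_{p_i}\le w_i<0$, this potential lies in $\mathcal H$ for large $N$ and satisfies (i). Let $\varphi^N$ be its flow.

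We have $|\nabla w_i|\le C/\operatorname{dist}(p_i,\cdot)$, so $|\langle w_i,w_j\rangle|\le C/r$ for $i\neq j$. With (6.1), this gives, for every set $J$ of indices,
$$E\Big(\alpha+a\sum_{i\in J}w_i\Big)=E(\alpha)-\frac1N\sum_{i\in J}\ell_i+O(N^{-4}). \tag{7.2}$$
By (7.1), $E(\varphi^N_0)\to E(\beta)$. Hence $\varphi^N_0$ is bounded in $W^{1,2}$. By Proposition 4.1(a), so is $\varphi^N_t$ for $0\le t\le1$.

*Step 3: the wells persist.* Take $p=p_i$ in Section 6. For $\lambda\in[a,b]$, the function $f=\varphi^N_0-aw_i$ is admissible. So (7.2) gives $Q_\lambda(\varphi_0^N)\ge\ell_i/N-CN^{-4}$. For $\lambda<a$, the choice $f=\varphi_0^N$ gives $Q_\lambda(\varphi^N_0)\ge-CN^{-4}$. By Lemma 6.1(b),
$$\mathcal B_{p_i,b}(\varphi^N_{s/N})\ge\frac{\ell_i-s}N-CN^{-2}\qquad(0\le s\le1).$$
Let $I_N(s)=\{i:\ell_i\ge s+N^{-1/2}\}$. For large $N$, Lemma 6.1(a) yields
$$\varphi^N_{s/N}(p_i)\le C-N^{5/2}\qquad(i\in I_N(s)). \tag{7.3}$$

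*Step 4: a differential inequality.* Let $Z_N(s)=D_0(\varphi^N_{s/N},\psi_s)$. Then $Z_N(0)=0$. We will show that $Z_N(1)\to0$.

Use the notation of Section 3 with $\varphi=\varphi^N_{s/N}$, $\psi=\psi_s$ and $c=0$. Since $\sigma_-\le(\varphi-\psi)_+\le h$, formulas (3.3) and (3.8) give, almost everywhere,
$$Z_N'(s)\le\frac{C-H_\Omega}N+\int h\,d\nu_s . \tag{7.4}$$
By (F4) and (F2), $\int|P|\,\omega_P\le\int|\varphi|\,\omega_\varphi+\int|\psi|\,\omega_\psi\le C$. Hence $\bar P=\int P\omega_P+\|P\|^2\ge-C$. Since also $P\le\psi$, we get
$$\|P\|_{L^1}\le C,\qquad \bar h\le C,\qquad \int h\,d\nu_s\le C .$$
In particular $Z_N'\le C$.

By Fatou's lemma, it now suffices to prove that for each fixed $s,\theta\in(0,1)$,
$$\theta\int h\,d\nu_s\le\frac{H_\Omega}N+o(1)\qquad(N\to\infty). \tag{7.5}$$
Indeed, (7.4) and (7.5) give $\limsup_NZ_N'(s)\le C(1-\theta)$ for every $\theta<1$.

*Step 5: contact points.* For large $N$ and each $i\in I_N(s)$, there is a point $q_i\in B(p_i,r)$ with $h(q_i)=0$. Otherwise (F4) gives $dd^cP\le C\omega$ on that disc. Then $P-C|z|^2$ is superharmonic there, and the mean value inequality gives
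$$\varphi(p_i)\ge P(p_i)\ge-C-Cr^{-2}\|P\|_{L^1}\ge-CN .$$
This contradicts (7.3).

The points $q_i$ are $2r$-separated, and $\mu_N=\frac1N\sum_{i\in I_N(s)}\delta_{q_i}$ converges weakly to $\nu_s$. Put
$$U(x)=\int G_x\,d(\mu_N-\nu_s),\qquad\Gamma=\max_{i\in I_N(s)}(-G_{q_i}).$$
We claim that, uniformly on $M$,
$$-\Gamma/N-o(1)\le U\le o(1). \tag{7.6}$$

To see this, write $G=G^R-g^R$ with $G^R=\max(G,-R)$, so that $0\le g^R\le-G$. The kernel $G^R$ is continuous. So for fixed $R$, $\int G^R_x\,d(\mu_N-\nu_s)\to0$ uniformly in $x$. Also $\int g^R_x\,d\nu_s\to0$ uniformly as $R\to\infty$. This proves the upper bound.

In $\int g^R_x\,d\mu_N$, one point $q_i$ nearest to $x$ contributes at most $\Gamma(x)/N$. Every other $q_i$ has distance at least $r$ from $x$. For those points, $-G(x,q_i)\le C-G(x,y)$ for all $y\in B(q_i,r)$. These discs are disjoint and have area at least $1/(CN)$. The other points therefore contribute at most
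$$C\int(C-G_x-R)_+\,\omega .$$
This tends to $0$ as $R\to\infty$, uniformly in $x$ and $N$. So (7.6) holds.

*Step 6: proof of (7.5).* Since $h(q_i)=0$, formula (2.1) gives
$$\int U\,dd^ch=\int(h-\bar h)\,d(\mu_N-\nu_s)=-\int h\,d\nu_s+o(1).$$
By (3.7) and (7.6),
$$\int h\,d\nu_s\le\frac1N\int_\Omega\Gamma\,\omega_\varphi+o(1).$$
Apply (2.2) with $y=\theta\Gamma-\log N$:
$$\theta\int_\Omega\Gamma\,\omega_\varphi\le H_\Omega+\log N+\frac1N\sum_i\int e^{-\theta G_{q_i}}\omega\le H_\Omega+\log N+C_\theta .$$
This proves (7.5). Hence $Z_N(1)\to0$.

*Step 7: conclusion.* By (F3), (3.2) and the conservation of $E$,
$$d_1(\varphi^N_{1/N},\beta)=\int(2\tau_-+\tau)\,\omega_{\varphi^N_{1/N}}\le2\sqrt{2Z_N(1)}+E(\beta)-E(\varphi^N_0)\to0 .$$
This is (ii).

For any times $t_N\in[0,1/N]$, the sequence $\varphi^N_{t_N}$ is precompact in $L^1$. By Lemma 5.2, each limit point $u$ satisfies $\beta\le u\le\alpha$. This gives (iii). ∎

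## 8. Proof of Theorem C

We concatenate infinitely many jumps, working backwards in time.

**Proposition 8.1.** *Let $\alpha_0<\alpha_1<\cdots$ be elements of $\mathcal H$ with $\|\alpha_{k+1}-\alpha_k\|_{L^1}\to0$. Then the flow from $\alpha_0$ is a $C^\infty_{\rm loc}$ limit of solutions $\varphi$ with the following property: there are times $t_k\downarrow0$ such that*
$$\sup_{t_{k+1}\le t\le t_k}\|\varphi_t-\alpha_{k+1}\|_{L^1}\to0\qquad(k\to\infty). \tag{8.1}$$

*Proof.* Fix an integer $m\ge1$ and put $\varepsilon_k=2^{-k}/m$. We construct numbers $0=T_0<T_1<\cdots$ and smooth flows $u^k$ on $[-T_k,\infty)$. Their initial values $\beta_k=u^k_{-T_k}$ will satisfy
$$\beta_k\le\alpha_k,\qquad\|\beta_k-\alpha_k\|_{L^1}\le\varepsilon_k .$$

Let $u^0$ be the flow from $\alpha_0$. Given $u^k$, apply Proposition 7.1 to the pair $\beta_k<\alpha_{k+1}$, and set
$$T_{k+1}=T_k+1/N,\qquad u^{k+1}_t=\varphi^N_{t+T_{k+1}} .$$
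As $N\to\infty$, we have $u^{k+1}_{-T_k}\to\beta_k$ in $W^{1,2}$. Since $\beta_k\in\mathcal H\subset\mathcal U$, Theorem B(3) applies. We can therefore choose $N>1/\varepsilon_k$ so large that $\beta_{k+1}$ is as required and the following hold.

* On $[-T_{k+1},-T_k]$, we have $\|u^{k+1}_t-\alpha_{k+1}\|_{L^1}\le\|\alpha_{k+1}-\alpha_k\|_{L^1}+2\varepsilon_k$.
* On $[-T_k,0]$, we have $\|u^{k+1}_t-u^k_t\|_{L^1}\le\varepsilon_k$.
* On $M\times[-T_k+\varepsilon_k,\,k+m]$, both $u^{k+1}-u^k$ and $\log\rho_{u^{k+1}}-\log\rho_{u^k}$ have $C^{k+m}$ norm at most $\varepsilon_k$.

Then $T_k\uparrow T\le2/m$. By the third property, $u^k$ converges locally smoothly on $(-T,\infty)$ to a smooth flow $u$ with values in $\mathcal H$.

Put $\varphi_t=u_{t-T}$ and $t_k=T-T_k$. The first two properties give (8.1). Finally, $u-u^0$ has $C^m$ norm at most $2/m$ on $M\times[1/m,m]$. So $\varphi\to u^0$ in $C^\infty_{\rm loc}$ as $m\to\infty$. ∎

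**Proof of Theorem C.** (1) Every solution is the limit of its forward time translates, and these have smooth initial data. So it suffices to approximate the flow from a given $\alpha_0\in\mathcal H$.

Choose a piecewise linear path $\chi_s\in\mathcal H$, $s\ge0$, with $\chi_0=\alpha_0$ and $\omega_{\chi_s}\rightharpoonup\mu$ as $s\to\infty$. For example, interpolate between potentials of heat regularizations of $\mu$. Choose $0=s_0<s_1<\cdots\to\infty$ with $\delta_k=\sup|\chi_{s_{k+1}}-\chi_{s_k}|\to0$. The potentials
$$\alpha_k=\chi_{s_k}+\sum_{j<k}(\delta_j+2^{-j})$$
satisfy the hypotheses of Proposition 8.1, and $\omega_{\alpha_k}\rightharpoonup\mu$. By (8.1), the resulting solutions satisfy $\omega_{\varphi_t}\to\mu$ as distributions. Since these are probability measures, they converge weakly.

(2) Let $\delta=\min(\varphi_0-\alpha_0)>0$. For $k\ge1$, heat regularization gives $\chi_k\in\mathcal H$ with $|\chi_k-\varphi_0|<\frac12\,4^{-k}\delta$. Put $\alpha_k=\chi_k-4^{-k}\delta$. Then $\alpha_0<\alpha_1<\cdots$, and $\alpha_k\to\varphi_0$ uniformly. Proposition 8.1 gives the required solutions. ∎

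## References

[BB] R. Berman, B. Berndtsson, *Convexity of the K-energy on the space of Kähler metrics and uniqueness of extremal metrics*, J. Amer. Math. Soc. 30 (2017).

[BBo] R. Berman, S. Boucksom, *Growth of balls of holomorphic sections and energy at equilibrium*, Invent. Math. 181 (2010).

[BDL] R. Berman, T. Darvas, C. H. Lu, *Convexity of the extended K-energy and the large time behaviour of the weak Calabi flow*, Geom. Topol. 21 (2017).

[BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991).

[C1] X. X. Chen, *Calabi flow in Riemann surfaces revisited: a new point of view*, Int. Math. Res. Not. (2001), no. 6.

[C2] X. X. Chen, *The space of Kähler metrics*, J. Differential Geom. 56 (2000).

[C3] X. X. Chen, *Space of Kähler metrics III: on the lower bound of the Calabi energy and geodesic distance*, Invent. Math. 175 (2009).

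[Chr] P. Chruściel, *Semi-global existence and convergence of solutions of the Robinson–Trautman (2-dimensional Calabi) equation*, Comm. Math. Phys. 137 (1991).

[D1] T. Darvas, *The Mabuchi geometry of finite energy classes*, Adv. Math. 285 (2015).

[D2] T. Darvas, *The Mabuchi completion of the space of Kähler potentials*, Amer. J. Math. 139 (2017).

[DR] T. Darvas, Y. Rubinstein, *Kiselman's principle, the Dirichlet problem for the Monge–Ampère equation, and rooftop obstacle problems*, J. Math. Soc. Japan 68 (2016).

[He] W. He, *On the convergence of the Calabi flow*, arXiv:1303.3056.

[HZ] W. He, Y. Zeng, *The Calabi flow with rough initial data*, Int. Math. Res. Not.; arXiv:1701.06943.

[Hu] H. Huang, *On the extension and smoothing of the Calabi flow on complex tori*, arXiv:1609.01834.

[O] OpenAI, *A finite-time singularity of Calabi flow on projective space*, preprint, September 2026, github.com/openai/math.

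[RW] J. Ross, D. Witt Nyström, *Harmonic discs of solutions to the complex homogeneous Monge–Ampère equation*, Publ. Math. IHÉS 122 (2015).

[S1] J. Streets, *Long time existence of minimizing movement solutions of Calabi flow*, Adv. Math. 259 (2014).

[S2] J. Streets, *The consistency and convergence of K-energy minimizing movements*, Trans. Amer. Math. Soc. 368 (2016).

[Str] M. Struwe, *Curvature flows on surfaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002).

[TY] P. Topping, H. Yin, *Smoothing a measure on a Riemann surface using Ricci flow*, arXiv:2107.14686; *Uniqueness of Ricci flows from nonatomic Radon measures on Riemann surfaces*, arXiv:2306.08398.
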